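\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{introtheorem}{Theorem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\PF}{\mathrm{PF}}

\begin{document}

\title{Edge reconstruction of the Ihara zeta function\\ by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C60, 05C50, 05C38, 11M36}
\keywords{Edge reconstruction, Ihara zeta function, non-backtracking walks, pseudo-similar edges}

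\begin{abstract} \noindent
We give a short proof that the Ihara zeta function of a multigraph of average degree $\bar d>2$ is edge-reconstructible, as are the numbers of non-backtracking walks (closed or not) through a given edge. The proof is one application of inclusion-exclusion to the rows of a determinant. It covers the first parts of the main theorem of Cornelissen and Kool, which assumes $\bar d\geq 4$. The other parts of that theorem concern walks starting at an edge, closed walks using an edge in both directions, and the Perron-Frobenius eigenvector. We show by explicit examples that these parts are false as stated.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G=(V,E)$ be a finite undirected graph, possibly with loops and multiple edges, and let $\bar d=2|E|/|V|$ be its average degree. The unlabelled graphs $G-e$, each with all $|V|$ vertices, are the \emph{cards} of $G$, and their multiset is the \emph{edge deck} $\mathcal D^e(G)$. Harary's conjecture \cite{Harary} says that the edge deck determines a simple graph with at least four edges. It is known for sufficiently dense graphs by work of Lov\'asz \cite{Lovasz} and M\"uller \cite{Muller}. For the vertex deck, Tutte \cite{Tutte} recovered the characteristic polynomial, and Godsil and McKay \cite{GM} recovered the numbers of walks at a vertex. Cornelissen and Kool \cite{CK} took up the analogous questions for the edge deck and non-backtracking walks.

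An invariant of $G$ is \emph{edge-reconstructible} if it is determined by $\mathcal D^e(G)$. A quantity attached to an edge $e$ is edge-reconstructible if it is determined by $\mathcal D^e(G)$ together with the card $G-e$. In particular, it must take the same value at $e$ and $e'$ whenever $G-e\cong G-e'$. This is the meaning in \cite{CK}, where the last requirement is asserted explicitly, right after the main theorem and again in Remark 5.2.

Every edge $e$, loops included, has two orientations $\ra e$ and $\la e$. Write $\E$ for the set of all oriented edges, and $o$ and $t$ for origin and terminus. The \emph{edge adjacency matrix} $T=T_G$ is indexed by $\E$, with
$$T_{\ra e,\ra f}=\begin{cases}1&\text{if } t(\ra e)=o(\ra f)\text{ and }\ra f\neq\la e,\\ 0&\text{otherwise.}\end{cases}$$
A \emph{non-backtracking walk} of length $r\geq1$ is a sequence of $r$ oriented edges in which $T$ has entry $1$ at every consecutive pair. It is \emph{closed} if the same holds for the pair formed by its last and first edge. The numbers of such walks, and of closed ones, are
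$$W_r(G)=\mathbf 1^\intercal T^{r-1}\mathbf 1\qquad\text{and}\qquad N_r(G)=\operatorname{tr}(T^r),$$
where $\mathbf 1$ is the all-ones vector. The \emph{Ihara zeta function} is $\zeta_G(u)=\det(1-uT)^{-1}$ (\cite{Hashimoto}, \cite{Bass}); as in \cite{CK}, this may serve as its definition.

If $G$ is connected, has no vertex of degree one, and has $\bar d>2$, then $T$ is irreducible (\cite{Terras}, 11.10). Its spectral radius $\lambda_{\PF}$ is then a simple eigenvalue with a positive eigenvector $\p$, which we scale so that $\sum_{e\in E}\p_{\ra e}\p_{\la e}=1/2$.

The main theorem of \cite{CK} is about connected graphs without vertices of degree one. For $\bar d\geq4$, it asserts the edge-reconstructibility of
\begin{enumerate}
\item[(i)] $\zeta_G$, and with it the spectrum of $T$ and $\lambda_{\PF}$;
\item[(ii)] the numbers $N_r(G)$.
\end{enumerate}
For $\bar d>4$, and for bipartite graphs with $\bar d=4$, it asserts the same of
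\begin{enumerate}
\item[(iii)] (a) the number $N_r(e)$ of closed non-backtracking walks of length $r$ that pass through $e$;\\
(b) the number $M_r(e)$ of non-backtracking walks of length $r$ that start with $\ra e$ or $\la e$;
\item[(iv)] the unordered pair $\{\p_{\ra e},\p_{\la e}\}$;
\item[(v)] the number $F_r(e)$ of closed non-backtracking walks of length $r$ that contain both $\ra e$ and $\la e$.
\end{enumerate}
Part (iii)(a) is given here as it is worded in the theorem. Section 5 of \cite{CK} uses the symbol $N_r(e)$ for the number of closed walks that \emph{start} at $e$. This is a different quantity, which we denote by
$$N_r^*(e)=(T^r)_{\ra e,\ra e}+(T^r)_{\la e,\la e}.$$

Our first result requires neither connectedness nor a bound on the minimal degree.

\begin{introtheorem}\label{main}
For every graph $G$ with $\bar d>2$, the following are edge-reconstructible:
\begin{enumerate}
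\item[\textup{(i)}] the function $\zeta_G$, the spectrum of $T$, and its spectral radius $\lambda_{\PF}$;
\item[\textup{(ii)}] the numbers $N_r(G)$ and $W_r(G)$, for all $r$;
\item[\textup{(iii)}] the number $N_r(e)$, and the number $W_r(e)$ of all non-backtracking walks of length $r$ that pass through $e$, for all $r$.
\end{enumerate}
\end{introtheorem}

Our second result shows that the rest of the list cannot be proved.

\begin{introtheorem}\label{counter}
For all integers $4\leq k<\ell$ there is a connected simple bipartite graph $G$, with $k+\ell$ vertices, $k\ell-4$ edges and no vertex of degree one, that has two edges $e,e'$ with $G-e\cong G-e'$ and
\begin{enumerate}
\item[\textup{(a)}] $M_4(e)\neq M_4(e')$;
\item[\textup{(b)}] $F_{10}(e)\neq F_{10}(e')$ and $N^*_{10}(e)\neq N^*_{10}(e')$;
\item[\textup{(c)}] $\{\p_{\ra e},\p_{\la e}\}\neq\{\p_{\ra{e'}},\p_{\la{e'}}\}$.
\end{enumerate}
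\end{introtheorem}

Here $\bar d=4$ for $(k,\ell)=(4,6)$, $\bar d=48/11>4$ for $(k,\ell)=(4,7)$, and $\bar d\to\infty$ as $k\to\infty$.

Thus we do not prove the theorem of \cite{CK} in full, because it is not true in full. Parts (i), (ii) and (iii)(a), as worded, hold under a weaker hypothesis. Parts (iii)(b), (iv) and (v), and the variant of (iii)(a) for $N_r^*(e)$, fail both for $\bar d>4$ and in the bipartite case $\bar d=4$. Part (iii)(b) becomes true if ``starting at $e$'' is replaced by ``passing through $e$'', which is how the abstract of \cite{CK} describes it.

The proof of Theorem \ref{main} fills Sections \ref{slemma} and \ref{srec}. Adding the edge reversal matrix to $T$ produces a matrix with at most $|V|$ different rows. When $|E|>|V|$, this forces a linear relation among the determinants attached to the spanning subgraphs of $G$, and we solve it for the term belonging to $G$. Both proofs of (i) in \cite{CK} rest on results of Bass, combined with a reconstruction of coefficients or of subgraph counts, and the treatment of (iii) there adds Jordan forms and confluent Vandermonde determinants. None of this is needed here. Theorem \ref{counter} is proved in Sections \ref{sex}--\ref{spf}, by computations that can be checked by hand.

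Several ideas come from earlier work. Inclusion-exclusion over sets of edges is the method of Lov\'asz \cite{Lovasz}. The closest precursor of our relation is Theorem 1.1 of \cite{CK}, an alternating sum over the same subgraphs that yields half of the coefficients of $\zeta_G^{-1}$. Splitting off the reversal matrix is familiar from proofs of Bass's determinant formula (\cite{Bass}, \cite{FZ}), and the passage from subgraphs to cards is Kelly's double count \cite{Kelly}. Edge-deletion identities for the adjacency and Laplacian polynomials appear in \cite{ZJYL}. Our examples use the standard construction of pseudo-similar vertices and edges from an orbit of an automorphism (\cite{GK}, \cite{Lauri}). They contrast with the case of ordinary walks at two vertices with isomorphic cards, where the counts always agree (\cite{GM}; see also \cite{FKVZ}, Section 2.2).

One \emph{open problem} remains. The refuted statements could be weakened to say only that the multiset of pairs (card, value) is determined by the deck. We neither prove nor disprove this weaker form; see Question \ref{weak}.

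\section{A lemma on edge-deleted subgraphs}\label{slemma}

\begin{notation}
For a graph $H$, set
$$Z_H(u,z)=\det(1-uT_H-zU),$$
where $U$ is the all-ones matrix of the same size as $T_H$. If $H$ has no edges, then $Z_H=1$. For $I\subseteq E$, the matrix $T_{G-I}$ is the principal submatrix of $T$ indexed by the orientations of the edges outside $I$. Let $J$ be the permutation matrix on $\E$ that exchanges $\ra e$ and $\la e$ for every $e$.
\end{notation}

\begin{lemma}\label{key}
If $|E|>|V|$, then
$$\sum_{I\subseteq E}(u^2-1)^{|I|}\,Z_{G-I}(u,z)=0.$$
\end{lemma}

\begin{proof}
Write $1-uT-zU=A+B$, with
$$A=1+uJ,\qquad B=-u(T+J)-zU.$$
For $S\subseteq\E$, let $c_S$ be the determinant of the matrix whose rows indexed by $S$ are taken from $B$ and whose other rows are taken from $A$. The entry of $T+J$ at $(\ra e,\ra f)$ is $1$ if $t(\ra e)=o(\ra f)$ and $0$ otherwise, so the row of $B$ indexed by $\ra e$ depends only on the vertex $t(\ra e)$. If $|S|>|V|$, two rows therefore coincide, and $c_S=0$.

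Say that $S$ \emph{avoids} $I\subseteq E$ if it contains no orientation of an edge in $I$. By multilinearity, the sum of the $c_S$ over all $S$ avoiding $I$ is the determinant of the matrix whose rows come from $A$ for the edges in $I$, and from $A+B$ for the other edges. Since $A$ is block diagonal, with one block $\left(\begin{smallmatrix}1&u\\u&1\end{smallmatrix}\right)$ for each edge, this matrix is block triangular, and
$$\sum_{S\text{ avoids }I}c_S=(1-u^2)^{|I|}Z_{G-I}.$$
Multiply by $(-1)^{|I|}$ and sum over $I$. By inclusion-exclusion, the only $c_S$ that remain on the left are those for which $S$ contains an orientation of every edge. For these, $|S|\geq|E|>|V|$, so they all vanish.
\end{proof}

\begin{remark}
The identity can fail when $|E|=|V|$. For a cycle of length $n$ and $z=0$, the sum equals $(1-u^n)^2+u^{2n}-1\neq0$.
\end{remark}

\section{Reconstruction of $\zeta_G$ and of walks through an edge}\label{srec}

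\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis says that $|E|>|V|$, and it holds for every graph with the same deck. A non-empty set $I\subseteq E$ arises in exactly $|I|$ ways by choosing an edge $e$ and then a set of edges of $G-e$. Solving the relation of Lemma \ref{key} for the term with $I=\emptyset$ thus gives
$$Z_G=-\sum_{H\in\mathcal D^e(G)}\ \sum_{I\subseteq E(H)}\frac{(u^2-1)^{|I|+1}}{|I|+1}\,Z_{H-I}.$$
The inner sum depends only on the isomorphism class of $H$, so $Z_G$ is edge-reconstructible.

(i) We have $\zeta_G(u)^{-1}=Z_G(u,0)$, and the characteristic polynomial of $T$ is $\lambda^{2|E|}Z_G(1/\lambda,0)$.

(ii) Both sequences can be read off from $Z_G$, through the power series identities
$$-\log Z_G(u,0)=\sum_{r\geq1}N_r(G)\frac{u^r}{r},\qquad
\frac{Z_G(u,z)}{Z_G(u,0)}=1-z\sum_{r\geq1}W_r(G)u^{r-1}.$$
The first is $\log\det=\operatorname{tr}\log$. The second is $\det(1-vw^\intercal)=1-w^\intercal v$, applied to $v=z(1-uT)^{-1}\mathbf 1$ and $w=\mathbf 1$.

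(iii) The walks that do not pass through $e$ are the walks of the card $G-e$. Hence
\[N_r(e)=N_r(G)-N_r(G-e),\qquad W_r(e)=W_r(G)-W_r(G-e).\qedhere\]
\end{proof}

\section{Two edges with the same card}\label{sex}

\begin{definition}
Let $4\leq k<\ell$, and consider the complete bipartite graph with parts $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_\ell\}$. Remove the six edges of the hexagon $x_1y_1x_2y_3x_3y_2$ and call the result $G_0$. From now on,
$$G=G_0+e+e',\qquad\text{where } e=x_2y_1\text{ and } e'=x_1y_2$$
(see Figure \ref{hex}).
\end{definition}

\begin{figure}[h]
\begin{tikzpicture}
\foreach \ang/\nm/\lb in {120/xa/x_1, 60/ya/y_1, 0/xb/x_2, -60/yc/y_3, -120/xc/x_3, 180/yb/y_2}
 { \node[circle,fill,inner sep=1.8pt] (\nm) at (\ang:1.2) {}; \node at (\ang:1.6) {$\lb$}; }
\draw[dashed] (xa)--(ya) (xb)--(yc)--(xc)--(yb);
\draw[ultra thick] (ya)--(xb) (yb)--(xa);
\node at (30:1.35) {$e$};
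\node at (150:1.35) {$e'$};
\end{tikzpicture}
\caption{The four dashed pairs are the only pairs $x_iy_j$ that are not edges of $G$.}
\label{hex}
\end{figure}

In $G$, the neighbourhoods of $x_1$, $x_2$ and $x_3$ are
\begin{equation}\label{nbh}
Y\setminus\{y_1\},\qquad Y\setminus\{y_3\},\qquad Y\setminus\{y_2,y_3\},
\end{equation}
respectively, and every other $x_i$ is adjacent to all of $Y$. The same description holds with the letters $x$ and $y$ exchanged. Hence every formula that we derive from it remains valid after exchanging
$$x\leftrightarrow y,\qquad k\leftrightarrow\ell,\qquad e\leftrightarrow e'.$$
We refer to this as \emph{symmetry}. The graph $G$ has $k\ell-4$ edges and minimal degree $k-2\geq2$. It is connected, because $x_4$ and $y_4$ are adjacent to all vertices of the opposite part.

\begin{lemma}\label{card}
The cards $G-e$ and $G-e'$ are isomorphic.
\end{lemma}

\begin{proof}
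The permutation $(x_1\,x_2\,x_3)(y_1\,y_3\,y_2)$ rotates the hexagon, so it is an automorphism of $G_0$. It sends $e'$ to $e$, and hence $G_0+e'=G-e$ to $G_0+e=G-e'$.
\end{proof}

\section{Non-backtracking walks starting at an edge}\label{sM}

\begin{theorem}[Theorem \ref{counter}(a)]
We have $M_4(e)-M_4(e')=\ell-k$.
\end{theorem}

\begin{proof}
Let $h_r(v)$ be the number of non-backtracking walks of length $r$ from the vertex $v$. A walk of length $r+1$ that starts with $(v,w)$ continues with a walk of length $r$ from $w$ that does not start with $(w,v)$. Adding the two orientations gives $M_{r+1}(vw)=h_r(v)+h_r(w)-M_r(vw)$. Since $M_1(vw)=2$, it follows that
$$M_4(vw)=g(v)+g(w)-2,\qquad\text{where } g=h_3-h_2+h_1.$$
The same observation gives
$$h_1(v)=\deg v,\qquad h_2(v)=\sum_{w\sim v}(\deg w-1),\qquad h_3(v)=\sum_{w\sim v}h_2(w)-(\deg v)(\deg v-1).$$
By (\ref{nbh}), the vertices $x_2$ and $x_1$ have equal degree, and their neighbourhoods differ only in that $y_1$ replaces $y_3$. Therefore
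\begin{align*}
h_2(x_2)-h_2(x_1)&=\deg y_1-\deg y_3=1,\\
h_3(x_2)-h_3(x_1)&=h_2(y_1)-h_2(y_3)=(\deg x_2-1)+(\deg x_3-1)-(\deg x_1-1)=\ell-3.
\end{align*}
So $g(x_2)-g(x_1)=\ell-4$, and by symmetry $g(y_2)-g(y_1)=k-4$. The difference of these two numbers is $M_4(x_2y_1)-M_4(x_1y_2)$.
\end{proof}

For $(k,\ell)=(4,7)$, the values are $M_4(e)=98$ and $M_4(e')=95$.

\section{Closed non-backtracking walks}\label{sF}

\begin{notation}
For an edge $f=vw$ of $G$, let $q_f(v)$ be the number of $4$-cycles of $G-f$ that contain $v$, and set $\gamma(f)=4\,q_f(v)\,q_f(w)$.
\end{notation}

\begin{lemma}\label{gamma}
We have $\gamma(e)-\gamma(e')=2(k-3)(\ell-3)(k-\ell)\neq0$.
\end{lemma}

\begin{proof}
A $4$-cycle through a vertex is specified by the opposite vertex and two of their common neighbours. In $G-e$, the vertex $x_2$ has $\ell-2$ neighbours. It shares $\ell-3$ of them with $x_3$, and all of them with each of the other $k-2$ vertices of $X$. The vertex $y_1$ has $k-2$ neighbours. It shares $k-3$ of them with each of $y_2$ and $y_3$, and all of them with each of the other $\ell-3$ vertices of $Y$. With $s=k\ell-2k-\ell$ and $s'=k\ell-k-2\ell$, this gives
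\begin{align*}
q_e(x_2)&=(k-2)\binom{\ell-2}{2}+\binom{\ell-3}{2}=\frac{(\ell-3)\,s}{2},\\
q_e(y_1)&=(\ell-3)\binom{k-2}{2}+2\binom{k-3}{2}=\frac{(k-3)(s'-2)}{2}.
\end{align*}
Thus $\gamma(e)=(k-3)(\ell-3)\,s(s'-2)$, and by symmetry $\gamma(e')=(k-3)(\ell-3)\,s'(s-2)$. Now subtract, using $s'-s=k-\ell$.
\end{proof}

For $(k,\ell)=(4,7)$, the values are $\gamma(e)=416$ and $\gamma(e')=440$.

\begin{theorem}[Theorem \ref{counter}(b)]
For every edge $f$ of $G$ we have $F_{10}(f)=10\,\gamma(f)$. Moreover,
$$N^*_{10}(e)-N^*_{10}(e')=\gamma(e)-\gamma(e').$$
\end{theorem}

\begin{proof}
Let $\ra f=(v,w)$. Between an occurrence of $\ra f$ and a later occurrence of $\la f$, a non-backtracking walk makes a non-empty excursion from $w$ to $w$. As $G$ is simple and bipartite, the excursion has length at least $4$. Those of length exactly $4$ run around a $4$-cycle of $G-f$ in either direction, so there are $2q_f(w)$ of them.

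A closed walk of length $10$ that contains $\ra f$ and $\la f$ therefore consists, in cyclic order, of $\ra f$, a shortest excursion at $w$, $\la f$, and a shortest excursion at $v$. There are $\gamma(f)$ choices for the excursions and $10$ for the position of $\ra f$. This proves the first claim.

Next, write the principal submatrix of $(1-uT)^{-1}=\sum_{r\geq0}u^rT^r$ indexed by $\ra f,\la f$ as
$$\begin{pmatrix}a_f&b_f\\ b'_f&a_f\end{pmatrix}.$$
The diagonal entries agree because walks can be reversed, and $2a_f=2+\sum_{r\geq1}N_r^*(f)u^r$. The count of excursions shows that $b_f=2q_f(w)u^5+O(u^6)$ and $b'_f=2q_f(v)u^5+O(u^6)$.

As in \cite{CK}, we use Jacobi's identity: a principal minor of the inverse of a matrix equals the complementary principal minor of the matrix, divided by its determinant. Here it reads
$$a_f^2-b_fb'_f=\frac{\det(1-uT_{G-f})}{\det(1-uT)}.$$
By Lemma \ref{card}, the right hand side is the same for $f=e$ and $f=e'$. Hence
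$$(a_e+a_{e'})(a_e-a_{e'})=b_eb'_e-b_{e'}b'_{e'}=\bigl(\gamma(e)-\gamma(e')\bigr)u^{10}+O(u^{11}).$$
The factor $a_e+a_{e'}$ has constant term $2$, and the second claim follows.
\end{proof}

\begin{remark}
The conclusion does not depend on how closed walks are counted. If they are taken up to rotation, then $F_{10}(f)$ becomes $\gamma(f)$. If they must start at $f$, as in Section 5 of \cite{CK}, it becomes $2\gamma(f)$.
\end{remark}

\begin{remark}
The argument of \cite{CK} breaks down in two places. In its Section 5, the count of subgraphs containing $e$ records each cyclic walk through $e$ once, whereas $N_r^*(e)$ records it once for every passage through $e$. In its Section 6, the two orientations of $e$ are added before generating functions are multiplied, although the pieces of a walk must be joined with matching orientations. Parts (iv) and (v) are then deduced from these two steps.
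\end{remark}

\section{The Perron-Frobenius eigenvector of $T$}\label{spf}

\begin{notation}
Write $\lambda=\lambda_{\PF}$, and for a vertex $v$ set $\phi(v)=\sum_{w\sim v}\p_{(v,w)}$.
\end{notation}

The column sums of $T$ are at least $1$ and not all equal to $1$. Summing the entries of $T\p=\lambda\p$ thus shows that $\lambda>1$. At the oriented edge $(v,w)$, the eigenvalue equation reads
\begin{equation}\label{phi}
\phi(w)=\lambda\,\p_{(v,w)}+\p_{(w,v)}.
\end{equation}
Combining this with the equation at $(w,v)$ gives
\begin{equation}\label{pos}
\lambda\phi(w)-\phi(v)=(\lambda^2-1)\,\p_{(v,w)}>0.
\end{equation}
Summing over the neighbours $w$ of $v$, we obtain the well-known vertex form of the eigenvalue equation (compare \cite{Krzakala}):
\begin{equation}\label{vertex}
(\lambda^2-1+\deg v)\,\phi(v)=\lambda\sum_{w\sim v}\phi(w).
\end{equation}

\begin{theorem}[Theorem \ref{counter}(c)]
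The pairs $\{\p_{\ra e},\p_{\la e}\}$ and $\{\p_{\ra{e'}},\p_{\la{e'}}\}$ are different.
\end{theorem}

\begin{proof}
Put $\xi_i=\phi(x_i)$ and $\eta_i=\phi(y_i)$, and set
$$\delta=\xi_2-\xi_1,\qquad \varepsilon=\eta_2-\eta_1,\qquad \alpha=\lambda^2+k-2,\qquad \beta=\lambda^2+\ell-2.$$
Subtract equation (\ref{vertex}) at $x_1$ from the one at $x_2$, and the equation at $y_3$ from the one at $y_2$. By (\ref{nbh}), the results are
$$\beta\delta=\lambda(\eta_1-\eta_3),\qquad (\alpha-1)(\eta_2-\eta_3)=\lambda\xi_2-\eta_2.$$
Eliminating $\eta_3$ gives the first of the following equations, and symmetry gives the second:
\begin{equation}\label{two}
(\alpha-1)(\beta\delta+\lambda\varepsilon)=\lambda(\lambda\xi_2-\eta_2),\qquad
(\beta-1)(\alpha\varepsilon+\lambda\delta)=\lambda(\lambda\eta_2-\xi_2).
\end{equation}
Since $x_2y_2$ is an edge, both right hand sides are positive by (\ref{pos}).

Suppose that the two pairs are equal. Then $\{\xi_2,\eta_1\}=\{\xi_1,\eta_2\}$ by (\ref{phi}), and comparing sums gives $\delta=\varepsilon$. By (\ref{two}), this common value is not zero. So $\xi_2\neq\xi_1$, which forces $\xi_2=\eta_2$. The right hand sides in (\ref{two}) are now equal, and division by $\delta$ leaves
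$$(\alpha-1)(\beta+\lambda)=(\beta-1)(\alpha+\lambda),\qquad\text{that is,}\qquad(\alpha-\beta)(\lambda+1)=0.$$
This contradicts $k<\ell$.
\end{proof}

This completes the proof of Theorem \ref{counter}. Since it compares two edges of a single graph, it does not exclude the following.

\begin{question}\label{weak}
Let two graphs as in \cite{CK}, with $\bar d>4$, have the same edge deck. Is there \emph{some} bijection between their edge sets that preserves the cards and also $N_r^*(e)$, $M_r(e)$, $F_r(e)$ and $\{\p_{\ra e},\p_{\la e}\}$?
\end{question}

A negative answer would give two non-isomorphic graphs with the same deck. A positive answer would itself be a case of the edge reconstruction conjecture. Indeed, by Theorem \ref{main}(i) and (\ref{phi}), the deck of a simple graph would then determine the multiset of the pairs $\{\phi(v),\phi(w)\}$, taken over its edges $vw$. Whenever $\phi$ is injective, this multiset is the edge list of the graph.

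\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{The Ihara-Selberg zeta function of a tree lattice}, Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{CK} G.~Cornelissen and J.~Kool, \emph{Edge reconstruction of the Ihara zeta function}, Electron. J. Combin. \textbf{25} (2018), no.~2, Paper 2.26. Section and statement numbers refer to arXiv:1507.03411 (version 2.0, with an appendix by D.~McDonald).

\bibitem{FZ} D.~Foata and D.~Zeilberger, \emph{A combinatorial proof of Bass's evaluations of the Ihara-Selberg zeta function for graphs}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2257--2274.

\bibitem{FKVZ} F.~Fuhlbr\"uck, J.~K\"obler, O.~Verbitsky and M.~Zhukovskii, \emph{Gathering information about a graph by counting walks from a single vertex}, arXiv:2409.03690.

\bibitem{GK} C.~D.~Godsil and W.~L.~Kocay, \emph{Constructing graphs with pairs of pseudo-similar vertices}, J. Combin. Theory Ser. B \textbf{32} (1982), 146--155.

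\bibitem{GM} C.~D.~Godsil and B.~D.~McKay, \emph{Spectral conditions for the reconstructibility of a graph}, J. Combin. Theory Ser. B \textbf{30} (1981), 285--289.

\bibitem{Harary} F.~Harary, \emph{On the reconstruction of a graph from a collection of subgraphs}, Theory of Graphs and its Applications, Czechoslovak Academy of Sciences, Prague, 1964, pp.~47--52.

\bibitem{Hashimoto} K.~Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. \textbf{15} (1989), 211--280.

\bibitem{Kelly} P.~J.~Kelly, \emph{A congruence theorem for trees}, Pacific J. Math. \textbf{7} (1957), 961--968.

\bibitem{Krzakala} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a and P.~Zhang, \emph{Spectral redemption in clustering sparse networks}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 20935--20940.

\bibitem{Lauri} J.~Lauri, \emph{Constructing graphs with several pseudosimilar vertices or edges}, Discrete Math. \textbf{267} (2003), 197--211.

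\bibitem{Lovasz} L.~Lov\'asz, \emph{A note on the line reconstruction problem}, J. Combin. Theory Ser. B \textbf{13} (1972), 309--310.

\bibitem{Muller} V.~M\"uller, \emph{The edge reconstruction hypothesis is true for graphs with more than $n\log_2 n$ edges}, J. Combin. Theory Ser. B \textbf{22} (1977), 281--283.

\bibitem{Terras} A.~Terras, \emph{Zeta functions of graphs: a stroll through the garden}, Cambridge University Press, 2011.

\bibitem{Tutte} W.~T.~Tutte, \emph{All the king's horses. A guide to reconstruction}, Graph Theory and Related Topics, Academic Press, 1979, pp.~15--33.

\bibitem{ZJYL} J.~Zhang, X.~Jin, W.~Yan and Q.~Liu, \emph{On the edge reconstruction of the characteristic and permanental polynomials of a simple graph}, arXiv:2310.07104.

\end{thebibliography}

\end{document}
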